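# Sharp conditions on the weights in the Bernstein–von Mises theorem for M-posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which observation weights make a weighted M-posterior asymptotically normal. Marusic, Avella Medina and Rush (2025) proved a Bernstein–von Mises theorem for weights with bounded mean square, assuming that the posterior concentrates at rate $\sqrt n$. We allow arbitrary triangular arrays of weights $\alpha_i$ with total $S\to\infty$, and we prove the concentration. The theorem holds throughout their class of losses exactly when $\sum\alpha_i^2=O(S)$. For regression losses with a piecewise smooth Lipschitz score, it holds exactly when $\max\alpha_i=o(S)$. When the score jumps, it holds under a Lindeberg-type condition: weights of order $\sqrt S$ or larger must carry a vanishing share of $S$. This condition is necessary for convex losses, and for nonconvex losses with equal weights and an intercept. In particular, the quantile regression posterior with power $\alpha_n$ satisfies the theorem if and only if $1/n\ll\alpha_n\ll n$.

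## 1. Introduction

Generalized Bayesian methods replace the negative log-likelihood by a loss (Chernozhukov and Hong, 2003; Bissiri, Holmes and Walker, 2016). The observations are often weighted, for example to temper the posterior or to reflect a sampling design. Marusic, Avella Medina and Rush (2025), henceforth MAR, call the resulting distributions *weighted M-posteriors*. Their Theorem 1 is a Bernstein–von Mises (BvM) theorem for weights with bounded mean square. It assumes a local quadratic expansion of the loss at the true parameter and $\sqrt n$-concentration of the posterior.

We ask for which weights the conclusion is true. Large weights are the difficult case. They make the posterior much narrower than the sampling error of the M-estimator, so its shape depends on the empirical loss in a very small window at a random location. An expansion at the true parameter does not describe that window.

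The result of MAR builds on Kleijn and van der Vaart (2012) and Avella Medina et al. (2022). Ray, Avella Medina and Rush (2026) prove a BvM theorem for a common, possibly data-dependent, power with $1/n\ll\alpha_n\ll1$, and show that the lower limit is needed. For $\alpha_n\to\infty$ they obtain convergence to a point mass. Brunel (2026) dispenses with smoothness and concentration assumptions for unweighted log-concave posteriors. Miller (2021) treats smooth generalized posteriors. Nonsmooth losses are studied by Bhattacharya and Martin (2022) with a fixed power, and by Tang and Yang (2022) and Zhao and Tang (2026) in connection with sampling algorithms. We know of no earlier result that locates the upper limit on the weights.

Write $S_n=\sum_i\alpha_i$ and $Q_n=\sum_i\alpha_i^2$. Our contributions are the following.

(a) ***General losses.*** Under the local conditions of MAR and a standard identification condition, the BvM theorem holds whenever $S_n\to\infty$ and $Q_n=O(S_n)$. Every other array fails for some loss in this class (Theorem 1). For a broad class of bounded scores, the range extends to $Q_n=o(S_n^{3/2})$ with $\max_i\alpha_i=O(\sqrt{S_n})$ (Theorem 2).

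(b) ***Necessary and sufficient conditions in regression.*** For an individual regression loss, the admissible weights are determined by whether the score jumps (Theorem 3). Sufficiency holds for all arrays and needs no convexity. When the score jumps, we prove necessity for convex losses and for equal weights. The general nonconvex case of necessity remains open.

(c) ***Control of the loss at its minimizer.*** A union bound over the possible locations of the window would lose a logarithm. We avoid it by a self-bounding argument (Proposition 1).

| Loss | Condition, besides $S_n\to\infty$ | Common power $\alpha_n$ |
|---|---|---|
| All losses in the class of MAR | $Q_n=O(S_n)$ | $1/n\ll\alpha_n\lesssim1$ |
| Score with jumps, e.g. check loss | $\sum_i\alpha_i\mathbf 1\{\alpha_i>\varepsilon\sqrt{S_n}\}=o(S_n)$ for all $\varepsilon>0$ | $1/n\ll\alpha_n\ll n$ |
| Lipschitz score, e.g. Huber loss | $\max_i\alpha_i=o(S_n)$ | $1/n\ll\alpha_n$ |

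## 2. Preliminaries and motivation

*Notation and statistical framework.* The observations $Z_1,\dots,Z_n$ are i.i.d. copies of $Z$. The loss $\rho(z,\theta)\ge0$ is defined for $\theta\in\Theta\subset\mathbb R^p$, with $p$ fixed, and the target $\theta^*$ is interior to $\Theta$. We put $M(\theta)=\mathbb E[\rho(Z,\theta)-\rho(Z,\theta^*)]$. The closed ball of radius $r$ about the origin is $B_r$. All random quantities are taken to be measurable.

### 2.1. Weighted M-posteriors

Let $\alpha_i=\alpha_{n,i}\ge0$ be nonrandom weights with $S_n>0$, and put

$$w_i=\frac{\alpha_i}{S_n},\qquad \delta_n=S_n^{-1/2},\qquad \sigma_n^2=\sum_iw_i^2,\qquad L_n(\theta)=\sum_iw_i\rho(Z_i,\theta).$$

The weighted M-posterior $\Pi_n$ has density proportional to $\pi(\theta)e^{-S_nL_n(\theta)}$. The weighted M-estimator $\hat\theta_n$ is a minimizer of $L_n$, which we assume to exist. Thus $\delta_n$ is the nominal width of the posterior, and $\sigma_n$ is the scale of the sampling error. Below, $V$ denotes the curvature of $M$ at $\theta^*$.

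**Definition 1.** The *BvM property* holds if, in probability, $\Pi_n(|\theta-\theta^*|>\varepsilon)\to0$ for every $\varepsilon>0$ and

$$d_{\rm TV}\big(\Pi_n,\;N(\hat\theta_n,V^{-1}/S_n)\big)\to0 .$$

The normal law must then concentrate as well, so the property implies $S_n\to\infty$ and $\hat\theta_n\to\theta^*$ in probability.

### 2.2. Motivating examples

We return to the running examples of MAR. Each uses a loss of the form $\ell(y-x^\top\theta)$.

- The *Huber location posterior* has score $\ell'(u)=\max(-c,\min(u,c))$.
- *Bayesian quantile regression* (Yu and Moyeed, 2001) has $\ell(u)=u(\tau-\mathbf 1\{u<0\})$, whose score jumps at zero.
- *Bayesian data reweighting* (Wang, Kucukelbir and Blei, 2017), with a normal likelihood and Gamma latent weights, gives a nonconvex loss $\ell(u)=k\log(1+u^2/c)$.

We also consider the Huber-skip loss $\min(u^2,1)$, which is nonconvex and has a discontinuous score.

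## 3. Asymptotic frequentist guarantees

### 3.1. Framework

We use three conditions on the weights:

- **(W1)** $S_n\to\infty$ and $Q_n=O(S_n)$.
- **(W2)** $S_n\to\infty$ and $\sum_i\alpha_i\mathbf 1\{\alpha_i>\varepsilon\sqrt{S_n}\}=o(S_n)$ for every $\varepsilon>0$.
- **(W3)** $S_n\to\infty$ and $\max_i\alpha_i=o(S_n)$.

Each implies the next. Condition (W2) is equivalent to $\delta_n\to0$ together with $\sum_iw_i\min(1,w_i/\delta_n)\to0$.

**Assumption 1 (Prior and identification).** The prior $\pi$ is a probability density that is continuous and positive at $\theta^*$. In addition, one of the following holds:

- $\Theta$ and $\rho(z,\cdot)$ are convex;
- for every $\varepsilon>0$, the set $\{\theta\in\Theta:|\theta-\theta^*|\ge\varepsilon\}$ is covered by finitely many sets $U$ with $\mathbb E\inf_{\theta\in U}[\rho(Z,\theta)-\rho(Z,\theta^*)]>0$.

The next assumption consists of the local conditions under which MAR verify their expansion, in their Lemma 6.

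**Assumption 2 (General loss).** Near $\theta^*$, the map $\rho(z,\cdot)$ is Lipschitz with a square-integrable constant $m(z)$. It is differentiable in probability at $\theta^*$, with gradient $\psi(z)$. Moreover, $M(\theta^*+h)=\frac12h^\top Vh+o(|h|^2)$ with $V$ positive definite.

**Assumption 3 (Bounded score).** There are a constant $C_1$ and a function $\psi(z,\theta)$ such that, near $\theta^*$, the map $\rho(z,\cdot)$ is $C_1$-Lipschitz and $|\psi|\le C_1$. The Lipschitz constant $\omega(z,\theta,s)$ of $h\mapsto\rho(z,\theta+h)-h^\top\psi(z,\theta)$ on $B_s$ satisfies $\mathbb E\,\omega(Z,\theta,s)\le C_1s$ for small $s$ and $\theta$ near $\theta^*$. The risk $M$ is $C^2$ near $\theta^*$, with zero gradient and positive definite Hessian $V$ at $\theta^*$.

**Assumption 4 (Regression).** We have $Z=(x,y)$, $\Theta=\mathbb R^p$ and $\rho(z,\theta)=\ell(y-x^\top\theta)$, where

$$\ell(u)=\ell_0(u)+\sum_{k=1}^{\kappa}b_k(u-c_k)_+$$

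with distinct $c_k$ and nonzero $b_k$. Here $\ell_0'$ is the integral of a bounded function $\ell_0''$ that is continuous almost everywhere. We write $\ell'$ for the right derivative, and if $\kappa\ge1$ we require it to be bounded.

The error $e=y-x^\top\theta^*$ has a conditional density $f(u\mid x)$ that is uniformly bounded and continuous in $u$. Finally, $\mathbb E|x|^2<\infty$, $\mathbb E[\ell'(e)x]=0$, and $V=V_0+V_1$ is positive definite, where

$$V_0=\mathbb E[\ell_0''(e)xx^\top],\qquad V_1=\sum_kb_k\,\mathbb E[f(c_k\mid x)xx^\top].$$

The matrix $V_1$ is the curvature contributed by the jumps of the score.

### 3.2. Bernstein–von Mises theorems for weighted M-posteriors

**Theorem 1.**

(a) *Under Assumptions 1 and 2, condition (W1) implies the BvM property.*

(b) *For every array that violates (W1), the BvM property fails in some model satisfying Assumptions 1 and 2. One may take $p=1$, normal data and a convex loss.*

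**Remark 1.** Apart from continuity and positivity of the prior, Assumption 1 is used only to show that $\Pi_n$ and $\hat\theta_n$ are consistent. MAR assume consistency of $\hat\theta_n$ in their Lemma 6, and their concentration assumption implies consistency of $\Pi_n$. Their weights satisfy $Q_n=O(n)$, and their normal limit concentrates at rate $\sqrt n$ only if $\liminf S_n/n>0$. These weights therefore satisfy (W1). Hence part (a) covers their theorem under the conditions of their Lemma 6.

More regularity allows much larger weights.

**Theorem 2.** *Under Assumptions 1 and 3, the BvM property holds if (W2) holds and $\max_i\alpha_i=O(\sqrt{S_n})$. Equivalently, it holds if $S_n\to\infty$, $Q_n=o(S_n^{3/2})$ and $\max_i\alpha_i=O(\sqrt{S_n})$.*

In regression the bound on the largest weight can be dropped, and the conditions become exact for each individual loss. This is our main result.

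**Theorem 3.** *Let Assumptions 1 and 4 hold.*

(a) *If $\kappa=0$, the BvM property holds if and only if (W3) holds.*

(b) *If $\kappa\ge1$, condition (W2) implies the BvM property.*

(c) *If $V_1\ne0$, the BvM property implies (W2) in each of the following cases:*

- (i) *$\ell$ is convex; or all $b_k>0$ and $V_0$ is positive definite;*
- (ii) *the weights are equal and $|x|$ is bounded away from zero, as when the model has an intercept.*

Sufficiency in part (a) is a Laplace approximation of the kind used by Miller (2021). The main work lies in parts (b) and (c).

**Corollary 1.** *Let Assumptions 1 and 4 hold, with all weights equal to $\alpha_n$. If $\kappa=0$, the BvM property is equivalent to $n\alpha_n\to\infty$. If $V_1\neq0$, and either $\ell$ is convex or the model has an intercept, it is equivalent to*

$$n\alpha_n\to\infty\quad\text{and}\quad\alpha_n/n\to0 .$$

This is Theorem 3 with $S_n=n\alpha_n$.

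### 3.3. The loss near its minimizer

Theorems 2 and 3(b) rest on a finite-sample statement. For a function $L$ and a vector $g$, put

$$\Delta_L(\theta,g,r)=\sup_{|h|\le r}\frac{|L(\theta+h)-L(\theta)-g^\top h-\frac12h^\top Vh|}{\delta^2+|h|^2}.$$

When $L=L_n$ we take $\delta=\delta_n$ unless stated otherwise.

Let $(L_i,G_i)$, for $i$ in a finite disjoint union $\mathcal A\cup\mathcal B$, be independent pairs consisting of a random function and a random vector field on $B_{5r}$. Put $L=\sum_iL_i$, $G=\sum_iG_i$ and

$$R_i(\theta,h)=L_i(\theta+h)-L_i(\theta)-h^\top G_i(\theta).$$

Let $\omega_i(\theta,s)$ be the Lipschitz constant of $R_i(\theta,\cdot)$ on $B_s$. We call the terms in $\mathcal A$ *light* and those in $\mathcal B$ *heavy*.

**Proposition 1.** *Let $0<\delta\le r/2$. Suppose that the following hold for $|\theta|\le r$, $|h|\le2r$ and $s\le4r$.*

(i) *For $i\in\mathcal A$, the function $L_i$ is $a_i$-Lipschitz, $|G_i|\le a_i$, and $\mathbb E\,\omega_i(\theta,s)\le m_is$. The constants satisfy $a_i\le C_0\delta$ and $\sum_{\mathcal A}m_i\le C_0$.*

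(ii) $\big|\sum_{\mathcal A}\mathbb ER_i(\theta,h)-\frac12h^\top Vh\big|\le\varepsilon|h|^2$.

(iii) *For $i\in\mathcal B$, we have $L_i(\theta)=w_i\ell(e_i-x_i^\top\theta)$ and $G_i(\theta)=-w_i\ell'(e_i-x_i^\top\theta)x_i$, with $\ell$ as in Assumption 4 and $\kappa\ge1$. Here $x_i$ is nonrandom, $e_i$ has a density bounded by $C_0$, and $a_i:=w_i|x_i|>\delta$. We put $m_i=w_i|x_i|^2$.*

*Let $\eta=\delta^{-1}\sum_{\mathcal A}a_im_i+\sum_{\mathcal B}m_i$. There are constants $C$ and $\varepsilon_0>0$ depending only on $(p,V,C_0,\ell)$, and a constant $C_\varepsilon$ depending also on $\varepsilon$, with the following property. If $\varepsilon\le\varepsilon_0$, then with probability at least $1-C_\varepsilon\eta$, every local minimizer of $L$ in $B_{r/2}$ lies within distance $\delta$ of a point $\theta$ such that*

$$\Delta_L(\theta,G(\theta),2r)\le C\varepsilon\qquad\text{and}\qquad\sum_i\omega_i(\theta,2\delta)\le C\delta .\tag{1}$$

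The proof gives each $\theta$ a weight that equals one near a minimizer and decays exponentially in $|G(\theta)|/\delta$. A light observation changes this weight only slightly, so a law of large numbers survives the weighting. Points where (1) fails therefore carry a small fraction of the total weight. The remaining points carry weight $O(\delta^p)$, because $G$ is essentially strongly monotone on them. Together, these two facts bound the total weight.

The weight resembles the exponential mechanism of McSherry and Talwar (2007), in the score-based form of Chaudhuri and Hsu (2012). The principle that such stability preserves laws of large numbers comes from adaptive data analysis (Dwork et al., 2015).

### 3.4. Examples

**Example 1 (Huber and reweighted posteriors).** Consider the normal location model with one of the losses of Section 2.2 other than the check loss. Each is even and nondecreasing in $|u|$, so $M>0$ away from $\theta^*$. Assumption 1 follows from compactness and monotone convergence at $\pm\infty$. Integration by parts gives $V=\mathbb E[e\,\ell'(e)]>0$.

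The Huber and reweighted losses have $\kappa=0$, so the BvM property is equivalent to (W3). The Huber-skip score has two downward jumps, so (W2) is sufficient. For a common power, the exact range for this loss is $1/n\ll\alpha_n\ll n$.

**Example 2 (Bayesian quantile regression).** Here $V=V_1=\mathbb E[f(0\mid x)xx^\top]$ and the loss is convex. For every array, the BvM property is equivalent to (W2). Only two moments of the covariates are needed.

**Example 3 (Spatial median).** Let $\rho(z,\theta)=|z-\theta|$ with $p\ge2$, and let $Z$ have a bounded density. Then $\omega(z,\theta,s)\le2s/|z-\theta|$, and Assumption 3 holds. Theorem 2 gives the BvM property for $1/n\ll\alpha_n\ll n$.

**Example 4 (Unequal weights).**

- For $\alpha_i=i^a$, conditions (W1), (W2) and (W3) hold exactly when $-1\le a\le0$, $-1\le a<1$ and $a\ge-1$, respectively.
- For $\alpha_{n,i}=n/i$, condition (W3) holds, but asymptotically half of $S_n$ comes from weights above $\sqrt{S_n}$. The Huber posterior has the BvM property and the quantile posterior does not.
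- Positive i.i.d. weights with a finite mean satisfy (W2) almost surely. If they are independent of the data, Theorem 3 applies conditionally on them. Proposition 6 of MAR requires a second moment.

## 4. Discussion

A jump in the score gives the empirical loss a kink at each observation, and these kinks must average to a quadratic across the posterior window. With a common power, the window contains of order $n\delta_n=\sqrt{n/\alpha_n}$ kinks. Corollary 1 shows that this number only has to diverge, however slowly. Condition (W2) is the corresponding statement for unequal weights.

We have not proved that (W2) is necessary for every nonconvex loss with unequal weights. Our argument for unequal weights needs the minimizer to be stable under deletion of a light observation, and we obtain this from local convexity. We also do not treat growing dimension or weights that depend on the data.

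## Appendix A. Proofs of main results

In the appendices $\theta^*=0$, the smallest eigenvalue of $V$ is $\lambda$, and $C$ may change from line to line. Lemmas 1–4 are in Appendix C.

We repeatedly use the weighted law of large numbers. If $\max_iw_i\to0$ and the $\xi_i$ are i.i.d. and integrable, then $\sum_iw_i\xi_i\to\mathbb E\xi_1$ in $L^1$. This follows from truncation and Chebyshev's inequality; see also Jamison, Orey and Pruitt (1965). We also write

$$F_n(h)=S_n\{L_n(\hat\theta_n+\delta_nh)-L_n(\hat\theta_n)\}.$$

### Proof of Theorem 1

**Part (a).** The argument is a weighted form of van der Vaart (1998, Lemma 19.31 and Theorem 5.52). Condition (W1) says that $\delta_n\to0$ and $\sigma_n=O(\delta_n)$. Lemma 1 gives consistency.

Put $R(z,h)=\rho(z,h)-\rho(z,0)-h^\top\psi(z)$, which is $2m(z)$-Lipschitz in $h$ near $0$. By dominated convergence,

$$\Lambda(s)=\sup_{0<|h|\le s}\|R(Z,h)\|_2/|h|\to0\qquad\text{as }s\to0.$$

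In particular, $\mathbb E\psi(Z)=0$. Let $\mathbb G_n(h)=\sum_iw_i\{R(Z_i,h)-\mathbb ER(Z,h)\}$.

For $\tau\in(0,1]$, take a $\tau s$-net of $B_s$ with at most $(3/\tau)^p$ points. At each of them, $\mathbb E|\mathbb G_n|\le\sigma_ns\Lambda(s)$.

After symmetrization, the process is conditionally sub-Gaussian for the metric $2|h-h'|(\sum_iw_i^2m(Z_i)^2)^{1/2}$. Dudley's bound states that the expected oscillation of a sub-Gaussian process over pairs at distance at most $a$ is at most $C\int_0^a\sqrt{\log D(u)}\,du$, where $D$ is the packing number (van der Vaart and Wellner, 1996, Corollary 2.2.8). The expected oscillation of $\mathbb G_n$ over $|h-h'|\le\tau s$ is therefore at most $C\sigma_ns\tau\sqrt{\log(e/\tau)}$.

Optimizing over $\tau$ gives $\mathbb E\sup_{B_s}|\mathbb G_n|\le\sigma_ns\,k(s)$, where $k$ is bounded, does not depend on $n$, and tends to $0$ at $0$. Summing over dyadic shells, for small $r$,

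$$\mathbb E\sup_{|h|\le2r}\frac{|\mathbb G_n(h)|}{\delta_n^2+|h|^2}\le C\frac{\sigma_n}{\delta_n}\sum_{j\ge0}2^{-j}k(2^j\delta_n\wedge2r)\to0 .$$

Let $g_n=\sum_iw_i\psi(Z_i)$, which is $O_P(\delta_n)$. By the expansion of $M$, for each $\varepsilon>0$ there is $r$ such that $\Delta_{L_n}(0,g_n,2r)\le\varepsilon$ with probability tending to one. Taking $\varepsilon=\lambda/4$ gives, with probability tending to one,

$$0\ge L_n(\hat\theta_n)-L_n(0)\ge-|g_n||\hat\theta_n|+\tfrac\lambda4|\hat\theta_n|^2-\tfrac\lambda4\delta_n^2 .$$

Hence $\hat\theta_n=O_P(\delta_n)$, and Lemma 2 applies with $\theta=0$.

**Part (b).** Let $Z\sim N(0,1)$ and $\rho(z,\theta)=\frac12(z-\theta)^2+\beta(\theta)$, up to an additive constant. Up to a term free of $\theta$,

$$L_n(\theta)=\tfrac12\theta^2-\sigma_n\xi\theta+\beta(\theta),\qquad\xi\sim N(0,1).$$

If $S_n\not\to\infty$ or $\sigma_n\not\to0$, the property already fails for $\beta=0$.

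Otherwise, pass to a subsequence, indexed by $k$, along which $\delta_k\le\sigma_k$, $\delta_k/\sigma_k\to0$ and $\sigma_{k+1}\le\sigma_k/8$. Let $\chi$ be smooth, supported in $[1,5]$ and equal to $1$ on $[2,4]$. Put

$$\beta(\theta)=c\sum_k\delta_k^2\cos(\theta/\delta_k)\,\chi(\theta/\sigma_k).$$

The summands have disjoint supports. Thus $\beta(\theta)=o(\theta^2)$ and $\beta$ is $C^1$. For small $c>0$ we have $|\beta''|\le\frac12$ off the origin. The loss is convex, and Assumption 2 holds with $V=1$.

Consider the event $\xi\in[\frac52,\frac72]$, which has fixed positive probability. On it, $L_k'(\sigma_k\xi)=O(\delta_k)$, so $\hat\theta_k=\sigma_k\xi+O(\delta_k)$. For large $k$ and $|h|\le2\pi$, the difference $F_k(h)-h^2/2$ therefore equals $c\cos(\hat\theta_k/\delta_k+h)$ plus an affine function. At a maximum of the cosine in $[-\pi,\pi]$, its second difference with step $\pi$ is $-4c$. By Lemma 3(b), the BvM property fails. ∎

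### Proof of Theorem 2

Lemma 1 gives consistency. Apply Proposition 1 with

$$\mathcal B=\emptyset,\qquad L_i=w_i\rho(Z_i,\cdot),\qquad G_i=w_i\psi(Z_i,\cdot),\qquad\delta=\delta_n,\qquad a_i=m_i=C_1w_i.$$

Hypothesis (i) holds because $\max_iw_i=O(\delta_n)$. The bound on $\mathbb E\,\omega$ shows that $\nabla M(\theta)=\mathbb E\psi(Z,\theta)$. Taylor's theorem then gives (ii) for small $r$. Finally, $\eta=C_1^2Q_n/S_n^{3/2}\to0$. Lemma 2 applies with $K=1$. ∎

### Proof of Theorem 3

By Lemma 1, (W3) is necessary for the BvM property and sufficient for consistency. We assume (W3) from now on.

For $x_i\ne0$ and $\kappa\ge1$, let

$$d_i(\theta)=\min_k|e_i-x_i^\top\theta-c_k|/|x_i| .$$

This is the distance from $\theta$ to the hyperplanes on which the $i$th loss has a kink. Put $b=\sum_k|b_k|$.

**The smooth part.** Let $L_n^0(\theta)=\sum_iw_i\ell_0(e_i-x_i^\top\theta)$. Its second derivative along lines is given by $H_n(\theta)=\sum_iw_i\ell_0''(e_i-x_i^\top\theta)x_ix_i^\top$, and

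$$\sup_{B_r}\|H_n-V_0\|\le\|H_n(0)-V_0\|+\sum_iw_i|x_i|^2\sup_{|u|\le r|x_i|}|\ell_0''(e_i+u)-\ell_0''(e_i)| .$$

The right side converges in probability to a constant. This constant tends to $0$ with $r$, because $\ell_0''$ is bounded and almost surely continuous at $e$. So for every $\varepsilon>0$ there is $r$ with

$$\mathbb P\Big(\sup_{B_r}\|H_n-V_0\|>\varepsilon\Big)\to0.\tag{2}$$

**Part (a).** Here $L_n=L_n^0$ and $V=V_0$. By (2) and Taylor's formula, Lemma 2 applies with $\theta=\hat\theta_n$.

**Part (b).** We prove a slightly more general claim, which is needed again below.

*Claim.* Let $\tau_n\to0$ satisfy $\sum_iw_i\min(1,w_i/\tau_n)\to0$. For each $\varepsilon\le\varepsilon_0$ there is $r$ such that, with probability tending to one, (1) holds with $\delta=\tau_n$ at some point within $\tau_n$ of $\hat\theta_n$. The constant $C$ does not depend on $\varepsilon$ or on $(\tau_n)$.

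Condition on the covariates. Let $\mathcal B=\{i:w_i|x_i|>\tau_n\}$, and let $\mathcal A$ be its complement. For every $i$,

$$\omega_i(\theta,s)\le\|\ell_0''\|_\infty w_i|x_i|^2s+b\,w_i|x_i|\mathbf 1\{d_i(\theta)\le s\},\tag{3}$$

and $\mathbb P(d_i(\theta)\le s\mid x_i)\le Cs|x_i|$. For $i\in\mathcal A$ we may therefore take $a_i=\|\ell'\|_\infty w_i|x_i|$ and $m_i=Cw_i|x_i|^2$. Since $\sum_iw_i|x_i|^2\to\mathbb E|x|^2$, hypothesis (i) holds for a fixed $C_0$ with probability tending to one. Hypothesis (iii) holds by construction.

For every $K\ge1$,

$$\mathbb E\eta\le C\sum_iw_i\,\mathbb E\big[|x|^2\min(1,w_i|x|/\tau_n)\big]\le C\,\mathbb E\big[|x|^2\mathbf 1\{|x|>K\}\big]+CK\sum_iw_i\min(1,w_i/\tau_n).$$

Hence $\eta\to0$ in probability.

For (ii), the function $t\mapsto\mathbb E[\ell(e-t)-\ell(e)\mid x]$ has second derivative

$$\mu(t,x)=\int\ell_0''(u)f(u+t\mid x)\,du+\sum_kb_kf(c_k+t\mid x).$$

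This is bounded, continuous in $t$, and satisfies $\mathbb E[\mu(0,x)xx^\top]=V$. On $B_{3r}$, the Hessian of $\sum_{\mathcal A}\mathbb E[L_i(\theta)-L_i(0)\mid x_i]$ differs from $V$ by at most

$$\Big\|\sum_iw_i\mu(0,x_i)x_ix_i^\top-V\Big\|+\sum_iw_i|x_i|^2\sup_{|t|\le3r|x_i|}|\mu(t,x_i)-\mu(0,x_i)|+C\eta .$$

For small $r$, this is below $\varepsilon$ with probability tending to one. Proposition 1 and consistency of $\hat\theta_n$ prove the claim.

Under (W2) we may take $\tau_n=\delta_n$, and Lemma 2 completes part (b).

**Part (c), case (i).** Assume the BvM property. All $b_k$ are positive. By hypothesis or by (2), the functions $L_n^0$ and $L_n$ are convex on a fixed ball $B_{r_0}$ with probability tending to one. By Lemma 3(b), $F_n(h)\to\frac12h^\top Vh$ locally uniformly, in probability.

*Step 1: the window contains no large kink.* Suppose that a kink hyperplane of observation $i$ passes through $\hat\theta_n+\delta_nh_0$, with $|h_0|\le1$. Let $u=x_i/|x_i|$ and $0<t\le1$. By convexity of the other terms,

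$$\big(\min_kb_k\big)\frac{w_i|x_i|}{\delta_n}\,t\le F_n(h_0+tu)+F_n(h_0-tu)-2F_n(h_0)\le\|V\|t^2+o_P(1),$$

uniformly in $i$. Since $t$ is arbitrary,

$$\max\{w_i|x_i|/\delta_n:\ d_i(\hat\theta_n)\le\delta_n\}\to0\quad\text{in probability}.\tag{4}$$

*Step 2: the kinks supply the curvature $V_1$.* Choose a unit vector $v$ with $v^\top V_1v>0$. We have $F_n(v)+F_n(-v)\to v^\top Vv$. By (2), the smooth part contributes $v^\top V_0v+o_P(1)$. The remainder is

$$D_n=\delta_n^{-2}\sum_{i,k}w_ib_k\big(\delta_n|x_i^\top v|-|e_i-x_i^\top\hat\theta_n-c_k|\big)_+ ,$$

so $D_n\to v^\top V_1v$ in probability.

*Step 3: light observations supply at most their share.* Fix a small $\tau>0$, and then any $\gamma>0$ with $\|\ell'\|_\infty\gamma<\lambda\tau/4$. With probability tending to one, $F_n\ge\lambda\tau^2/4$ on the sphere $|h|=\tau$. By convexity, $F_n(h)\ge\lambda\tau|h|/4$ whenever $|h|\ge\tau$ and $\hat\theta_n+\delta_nh\in B_{r_0}$.

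Deleting an observation with $w_i|x_i|\le\gamma\delta_n$ changes $F_n(h)$ by at most $\|\ell'\|_\infty\gamma|h|$. So, for all such $i$ at once, a minimizer $\hat\theta_{-i}$ over $B_{r_0}$ of the loss without observation $i$ satisfies $|\hat\theta_{-i}-\hat\theta_n|\le\tau\delta_n$. We choose $\hat\theta_{-i}$ as a function of the other observations only.

Together with (4), this shows that with probability tending to one $D_n$ is at most

$$D_n'=\delta_n^{-2}\sum_{i,k}w_ib_k\mathbf 1\{w_i|x_i|\le\gamma\delta_n,\ |\hat\theta_{-i}|\le\tau\}\big(\delta_n(|x_i^\top v|+\tau|x_i|)-|e_i-x_i^\top\hat\theta_{-i}-c_k|\big)_+ .$$

Since $\hat\theta_{-i}$ is independent of $Z_i$, we can integrate over $e_i$. For large $n$,

$$\mathbb ED_n'\le\sum_iw_i\,\mathbb E\big[q_\tau(x)\mathbf 1\{w_i|x|\le\gamma\delta_n\}\big],\qquad q_\tau(x)=(|x^\top v|+\tau|x|)^2\sum_kb_k\sup_{|u|\le2\tau|x|}f(c_k+u\mid x).$$

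As $\tau\downarrow0$, $q_\tau$ decreases to $q_0$, and $\mathbb Eq_0=v^\top V_1v$. Step 2 and $D_n'\ge0$ give $\liminf\mathbb ED_n'\ge\mathbb Eq_0$. Therefore

$$\limsup_n\sum_iw_i\,\mathbb E\big[q_0(x)\mathbf 1\{w_i|x|>\gamma\delta_n\}\big]\le\mathbb E(q_\tau-q_0).$$

The left side is nonincreasing in $\gamma$, so the bound holds for every $\gamma>0$. Letting $\tau\downarrow0$ shows that the left side is zero.

Choose $c>0$ with $\mathbb E[q_0\mathbf 1\{|x|>c\}]>0$. Then $\sum_iw_i\mathbf 1\{w_i>\gamma\delta_n/c\}\to0$ for every $\gamma>0$, which is (W2).

**Part (c), case (ii).** Suppose that the BvM property holds and (W2) fails. Along a subsequence, $\delta_n\le C/n$. Let $N_n$ be the number of $i$ with $d_i(\hat\theta_n)\le\delta_n$.

Take any $K_n\to\infty$ with $K_n=o(n)$. The claim in part (b) applies with $\tau_n=K_n/n$. It gives a point $\theta$ within $\tau_n$ of $\hat\theta_n$ such that $\sum_i\omega_i(\theta,2\tau_n)\le C\tau_n$.

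For large $n$, each observation counted by $N_n$ has $d_i(\theta)<2\tau_n$. Its gradient thus jumps inside the ball, and $\omega_i(\theta,2\tau_n)\ge\min_k|b_k|\,|x_i|/(2n)$. Since $|x|$ is bounded below, $N_n\le CK_n$ with probability tending to one. As $K_n$ may diverge arbitrarily slowly, $N_n$ is tight.

Fix $N$ with $\liminf\mathbb P(N_n\le N)>0$. On this event, at most $\kappa N$ kink hyperplanes meet $B_1$ in the coordinate $h$. By comparing volumes, some ball in $B_1$ of a fixed radius $c_N>0$ avoids all of them. On that ball, (2) shows that $F_n$ equals $\frac12h^\top V_0h$ plus an affine function, up to a uniform error $o_P(1)$.

By Lemma 3(a), the function $\frac12h^\top V_1h$ is then within $o_P(1)$ of an affine function on that ball, outside a set of volume $o_P(1)$. Fix $u$ with $|u|=c_N/2$ and $u^\top V_1u\ne0$. Some triple $h-u,\,h,\,h+u$ lies in the ball and avoids the exceptional set. Its second difference gives $u^\top V_1u=o_P(1)$, a contradiction. ∎

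## Appendix B. Proof of Proposition 1

We may assume that $\eta$ is as small as we wish in terms of $\varepsilon$, since otherwise the statement is trivial for large $C_\varepsilon$. Put $W=\sum_{\mathcal B}m_i\le\eta$ and

$$\mathcal S=\{2^j\delta:\ j\ge1,\ 2^j\delta\le4r\}.$$

For heavy terms we use the notation $d_i$ and $b$ from Appendix A, and the bound (3).

**Step 1: a weight that detects minimizers.** For $\mathcal A\subset I\subset\mathcal A\cup\mathcal B$, put $G_I=\sum_IG_i$. Define the compact convex set and the number

$$\Gamma_I(\theta)=G_I(\theta)+\sum_{i\in I\cap\mathcal B,\ d_i(\theta)\le2\delta}[-b,b]\,w_ix_i,\qquad\Omega(\theta)=1+\delta^{-1}\sum_{\mathcal A}\omega_i(\theta,2\delta).$$

The sum of segments is a Minkowski sum. For $z\in\mathbb R^p$, let

$$\varphi_{I,z}(\theta)=\exp\Big\{-\big(\delta^{-1}\operatorname{dist}(z,\Gamma_I(\theta))-\Omega(\theta)\big)_+\Big\}.$$

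For a property $\mathcal E$ of $\theta$ and the data, define its *mass* by

$$\langle\mathcal E\rangle_{I,z}=\mathbb E\int_{B_r}\varphi_{I,z}(\theta)\mathbf 1_{\mathcal E}\,d\theta .$$

Let $U=\sup_{I,z}\mathbb E\int_{B_r}\varphi_{I,z}\,d\theta$. This is finite because $\varphi_{I,z}\le1$.

Let $t\in B_{r/2}$ be a local minimizer of $L$, and let $|\theta-t|\le\delta$. For a unit vector $v$ and small $u>0$,

$$0\le\frac{L(t+uv)-L(t)}{u}\le v^\top G(\theta)+\sum_{\mathcal A}\omega_i(\theta,2\delta)+2\delta\|\ell_0''\|_\infty W+b\sum_{i\in\mathcal B,\ d_i(\theta)\le2\delta}w_i|v^\top x_i| .$$

We may assume that $2\|\ell_0''\|_\infty W\le1$. The support function of $\Gamma_{\mathcal A\cup\mathcal B}(\theta)+B_{\delta\Omega(\theta)}$ is then nonnegative, so this set contains the origin. Hence

$$\varphi_{\mathcal A\cup\mathcal B,0}(\theta)=1\qquad\text{whenever }|\theta-t|\le\delta.\tag{5}$$

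**Step 2: light terms.** Fix an $\varepsilon$-net $\mathcal N$ of $B_1$ with at most $(3/\varepsilon)^p$ points. For $s\in\mathcal S$, consider the families

$$Y_i=\omega_i(\theta,s)/s\qquad\text{and}\qquad Y_i=R_i(\theta,sv)/s^2,\quad v\in\mathcal N,$$

indexed by $i\in\mathcal A$. Call $\theta$ *light-regular* if $|\sum_{\mathcal A}(Y_i-\mathbb EY_i)|\le2\varepsilon$ for all these families and all $s\in\mathcal S$. In every family,

$$|Y_i|\le2a_i/s,\qquad\mathbb E|Y_i|\le m_i,\qquad\sum_{\mathcal A}\mathbb EY_i^2\le2\eta\delta/s .$$

Changing the $i$th light term translates $\Gamma_I(\theta)$ by at most $2a_i$ and changes $\Omega(\theta)$ by at most $2a_i/\delta$. It therefore changes $\log\varphi_{I,z}(\theta)$ by at most $\lambda_i=4a_i/\delta\le4C_0$. It follows that $\sum_{\mathcal A}(e^{\lambda_i}-1)\mathbb E|Y_i|\le C\eta\le\varepsilon$.

Apply Lemma 4 at fixed $\theta$, conditionally on the heavy terms. Sum over the families, use $\sum_{s\in\mathcal S}\delta/s\le1$, and integrate over $\theta$. This gives

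$$\langle\text{not light-regular}\rangle_{I,z}\le C_\varepsilon\eta\,U.\tag{6}$$

**Step 3: heavy terms.** We first show that, for $J\subset I\cap\mathcal B$ and numbers $s_i\ge2\delta$,

$$\big\langle d_i(\theta)\le s_i\text{ for all }i\in J\big\rangle_{I,z}\le U\prod_{i\in J}C|x_i|(s_i+a_i).\tag{7}$$

At fixed $\theta$, the residuals $u_i=e_i-x_i^\top\theta$, $i\in J$, are independent of each other and of the remaining terms. Their densities are at most $C_0$.

Both $d_i(\theta)$ and the contribution of term $i$ to $\Gamma_I(\theta)$ are functions of $u_i$ alone. That contribution is a point if $d_i>2\delta$, and a segment of length $2ba_i$ otherwise. It has a $\delta$-net $P_i(u_i)$ of size at most $1+(2ba_i/\delta)\mathbf 1\{d_i\le2\delta\}$. Since $\Omega$ does not involve the heavy terms,

$$\varphi_{I,z}(\theta)\le e^{|J|}\sum_{(q_i)\in\prod_JP_i(u_i)}\varphi_{I\setminus J,\;z-\sum_Jq_i}(\theta).$$

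Bound the densities of the $u_i$ by $C_0$. For fixed $(u_i)$, integrate over $\theta$ and the remaining terms; each summand on the right gives at most $U$. Finally,

$$\int\mathbf 1\{d_i\le s_i\}\,|P_i(u_i)|\,du_i\le2\kappa|x_i|s_i+8\kappa b\,a_i|x_i| .$$

This proves (7).

Because $a_i>\delta$, the case $|J|=1$ of (7) gives

$$\big\langle d_i(\theta)\le2\delta+a_i\text{ for some }i\in I\cap\mathcal B\big\rangle_{I,z}\le CWU.\tag{8}$$

To handle all scales at once, define for $s\in\mathcal S$ and $j\ge0$

$$\mathcal B_{s,j}=\{i\in I\cap\mathcal B:\ 2^{-j-1}s<a_i\le2^{-j}s\},\qquad W_{s,j}=\sum_{\mathcal B_{s,j}}m_i .$$

Let $N_{s,j}$ be the number of $i\in\mathcal B_{s,j}$ with $d_i(\theta)\le s$. For these $i$ we have $|x_i|(s+a_i)\le2^{j+2}m_i$. Summing (7) over subsets of size $k$ yields

$$\langle N_{s,j}\ge k\rangle_{I,z}\le U\,\nu_{s,j}^k/k!,\qquad\nu_{s,j}=C2^jW_{s,j}.$$

For integers $k\ge\max(1,e^2\nu)$, the inequality $k!\ge(k/e)^k$ gives $\nu^k/k!\le\nu e^{2-k}$. Hence

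$$\big\langle N_{s,j}\ge e^2\nu_{s,j}+\varepsilon2^{j/2}\big\rangle_{I,z}\le CU\,W_{s,j}\,2^j\exp(-\varepsilon2^{j/2}).\tag{9}$$

Call $\theta$ *heavy-regular* for $I$ if none of the events in (8) and (9) occurs. For fixed $j$, the sets $\mathcal B_{s,j}$ with $s\in\mathcal S$ are disjoint, so $\sum_sW_{s,j}\le W$. Summing over $s$ and $j$,

$$\langle\text{not heavy-regular}\rangle_{I,z}\le C_\varepsilon\eta\,U.\tag{10}$$

At a heavy-regular point, $d_i(\theta)\le s$ forces $a_i<s$, so $i$ belongs to some $\mathcal B_{s,j}$. By (3), for all $s\in\mathcal S$,

$$\frac1s\sum_{I\cap\mathcal B}\omega_i(\theta,s)\le CW+b\sum_{j\ge0}2^{-j}N_{s,j}\le C(W+\varepsilon)\le C\varepsilon.\tag{11}$$

**Step 4: the mass of the regular points.** Call $\theta$ *regular* for $I$ if it is light-regular and heavy-regular. At such a point, $\Gamma_I(\theta)=\{G_I(\theta)\}$ and $\Omega(\theta)\le C$.

Given $|h|\le2r$, take the smallest $s\in\mathcal S$ with $s\ge|h|$, so that $s^2\le4(\delta^2+|h|^2)$. On $B_s$, both $\sum_{\mathcal A}R_i(\theta,\cdot)$ and its mean are $(C_0+2\varepsilon)s$-Lipschitz. On the $\varepsilon s$-net $s\mathcal N$, they differ by at most $2\varepsilon s^2$. Combining this with (ii) and (11),

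$$\Big|\sum_IR_i(\theta,h)-\tfrac12h^\top Vh\Big|\le C\varepsilon(\delta^2+|h|^2).\tag{12}$$

In particular, a regular point for $I=\mathcal A\cup\mathcal B$ satisfies (1).

Let $\theta$ and $\theta'=\theta+h$ be regular points in $B_r$. Add (12) at $(\theta,h)$ and at $(\theta',-h)$. For $\varepsilon_0$ small enough,

$$h^\top\{G_I(\theta')-G_I(\theta)\}\ge\tfrac\lambda2(|h|^2-\delta^2).$$

Thus, for $k\ge1$, the regular points with $|G_I(\theta)-z|\le k\delta$ form a set of diameter at most $Ck\delta$. At regular points we also have $\varphi_{I,z}\le Ce^{-|G_I-z|/\delta}$. Therefore

$$\langle\text{regular}\rangle_{I,z}\le C\sum_{k\ge1}e^{-k}(k\delta)^p\le C\delta^p.\tag{13}$$

**Step 5: conclusion.** Adding (6), (10) and (13), and taking the supremum over $I$ and $z$, gives

$$U\le C\delta^p+C_\varepsilon\eta\,U .$$

Since $U$ is finite and $\eta$ is small, $U\le2C\delta^p$. The points that are not regular therefore have mass at most $C_\varepsilon\eta\delta^p$.

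Take $I=\mathcal A\cup\mathcal B$ and $z=0$. Suppose that some local minimizer in $B_{r/2}$ has no regular point within distance $\delta$. By (5), the integral of $\varphi_{I,0}$ over the points that are not regular is then at least the volume of $B_\delta$. By Markov's inequality, this has probability at most $C_\varepsilon\eta$. ∎

## Appendix C. Supporting lemmas

**Lemma 1.** *Under Assumption 1 and any one of Assumptions 2–4, condition (W3) implies that $\Pi_n$ and $\hat\theta_n$ are consistent. Under Assumption 4, the BvM property implies (W3).*

*Proof.* Under each of Assumptions 2–4, the loss has an integrable Lipschitz constant $m(z)$ near $0$, and $M(\theta)=\frac12\theta^\top V\theta+o(|\theta|^2)$. Under (W3), the weighted law of large numbers thus gives $L_n(\theta)-L_n(0)\to M(\theta)$ in probability, uniformly on a small ball.

For small $\varepsilon>0$ there is $c>0$ such that $\inf_{|\theta|\ge\varepsilon}L_n(\theta)\ge L_n(0)+c$ with probability tending to one. In the convex case, compare with the sphere of radius $\varepsilon$. In the other case, apply the law of large numbers to the finitely many infima, truncated from above.

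For small $\tau$ we also have $\sup_{B_\tau}L_n\le L_n(0)+c/2$ with probability tending to one. On these events, $|\hat\theta_n|<\varepsilon$ and

$$\Pi_n(|\theta|\ge\varepsilon)\le e^{-cS_n/2}\Big/\int_{B_\tau}\pi\;\to\;0 .$$

For the converse, we already know that $S_n\to\infty$ and $\hat\theta_n\to0$. Fix a small $\theta$, and put $X_n=L_n(\theta)-L_n(0)$ and $\xi=\rho(Z,\theta)-\rho(Z,0)$. With probability tending to one,

$$X_n\ge L_n(\hat\theta_n)-L_n(0)\ge-|\hat\theta_n|\sum_iw_im(Z_i)=-o_P(1).$$

The $X_n$ are weighted averages of copies of $\xi$, so they are uniformly integrable. Hence $\mathbb E|X_n|\to M(\theta)$. Conditioning on the observation with the largest weight gives $\mathbb E|X_n-M(\theta)|\ge\max_iw_i\cdot\mathbb E|\xi-M(\theta)|$. Therefore

$$\limsup_n\max_iw_i\cdot\mathbb E|\xi-M(\theta)|\le2M(\theta).$$

Put $\theta=tv$, divide by $t$ and let $t\downarrow0$. The result is $\limsup_n\max_iw_i\cdot\mathbb E|\ell'(e)x^\top v|=0$ for every $v$.

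It remains to exclude that $\ell'(e)x=0$ almost surely. In that case, for almost every $x\ne0$, the score would vanish on the open set $\{f(\cdot\mid x)>0\}$. That set would contain no $c_k$, and $\ell_0''$ would vanish almost everywhere on it. This would give $V=0$, contrary to Assumption 4. ∎

**Lemma 2.** *Let $\Pi_n$ and $\hat\theta_n$ be consistent, let $\delta_n\to0$, and let $\pi$ be continuous and positive at $0$. Suppose that for every $\gamma>0$ there is $K$ with the following property. For every $\varepsilon>0$ there is $r>0$ such that, for large $n$ and with probability at least $1-\gamma$, some $\theta$ and $g$ satisfy*

$$|\theta-\hat\theta_n|\le K\delta_n\qquad\text{and}\qquad\Delta_{L_n}(\theta,g,2r)\le\varepsilon .$$

*Then the BvM property holds.*

*Proof.* Work on this event, with $\varepsilon\le1$ and $n$ large. Subtract the expansions about $\theta$ at $\hat\theta_n+h$ and at $\hat\theta_n$. With $g'=g+V(\hat\theta_n-\theta)$, this gives

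$$\Delta_{L_n}(\hat\theta_n,g',r)\le(2+3K^2)\varepsilon .$$

If $g'\neq0$, take $h=-\sqrt\varepsilon\,\delta_ng'/|g'|$. Minimality of $\hat\theta_n$ then gives $|g'|\le C_K\sqrt\varepsilon\,\delta_n$. Hence $\Delta_{L_n}(\hat\theta_n,0,r)\le C_K\sqrt\varepsilon$.

Shrink $r$ so that $|\log(\pi/\pi(0))|\le\varepsilon$ on $B_{2r}$. By consistency, we may assume that $|\hat\theta_n|\le r$ and condition $\Pi_n$ on the ball of radius $r$ about $\hat\theta_n$. The rescaled parameter $h$ then has density proportional to

$$\exp\{-\tfrac12h^\top Vh+E_n(h)\}\,\mathbf 1\{|h|\le r/\delta_n\},\qquad|E_n(h)|\le C_K\sqrt\varepsilon\,(1+|h|^2).$$

For small $\varepsilon$, this law is within $C_K\sqrt\varepsilon+o(1)$ of $N(0,V^{-1})$ in total variation. Let $\varepsilon\to0$ and then $\gamma\to0$. ∎

**Lemma 3.** *Assume the BvM property, with $\pi$ continuous and positive at $0$.*

(a) *There are random constants $c_n$ such that $F_n(h)-\frac12h^\top Vh-c_n\to0$ in Lebesgue measure on every ball, in probability.*

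(b) *If $L_n$ is convex on a fixed ball about $0$ with probability tending to one, then $F_n(h)\to\frac12h^\top Vh$ uniformly on every ball, in probability.*

*Proof.* The rescaled posterior density is proportional to $\pi(\hat\theta_n+\delta_nh)e^{-F_n(h)}$. It converges in $L^1$ to a positive normal density, and the prior factor converges locally uniformly to $\pi(0)$. Taking logarithms proves (a).

For (b), pass to a subsequence along which (a) and the convexity hold almost surely. For each outcome, every further subsequence has a subsequence along which $F_n-c_n$ converges almost everywhere. Finite convex functions that converge on a dense subset of an open convex set converge uniformly on its compact subsets (Rockafellar, 1970, Theorem 10.8). Finally, $F_n(0)=0$ forces $c_n\to0$. ∎

**Lemma 4.** *Let $\xi_1,\dots,\xi_N$ be independent. Let $\varphi(\xi_1,\dots,\xi_N)$ be positive and bounded, and suppose that changing $\xi_i$ changes $\log\varphi$ by at most $\lambda_i$. For square-integrable $Y_i=Y_i(\xi_i)$ and $\varepsilon>0$,*

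$$\mathbb E\Big[\varphi\,\mathbf 1\Big\{\Big|\sum_i(Y_i-\mathbb EY_i)\Big|>\varepsilon+\sum_i(e^{\lambda_i}-1)\mathbb E|Y_i|\Big\}\Big]\le\frac{\mathbb E\varphi}{\varepsilon^2}\sum_ie^{\lambda_i}\,\mathbb EY_i^2 .$$

*Proof.* Consider the probability measure with density $\varphi/\mathbb E\varphi$. Under it, the conditional law of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$ has a density in $[e^{-\lambda_i},e^{\lambda_i}]$ with respect to the original law of $\xi_i$.

The conditional mean of $Y_i$ therefore differs from $\mathbb EY_i$ by at most $(e^{\lambda_i}-1)\mathbb E|Y_i|$. Subtracting the conditional means leaves martingale differences with second moments at most $e^{\lambda_i}\mathbb EY_i^2$. Chebyshev's inequality gives the claim. ∎
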